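# Smaller kernels for edge modification to block graphs and strictly chordal graphs

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *block graph* is a graph whose biconnected components are cliques. Two vertices are *twins* if they have the same closed neighbourhood. A graph is *strictly chordal* if it arises from a block graph by repeatedly adding twins.

The Editing, Deletion and Completion problems ask whether a graph G can be brought into the target class by changing, deleting or adding at most k edges. A *kernel* is a polynomial-time reduction to an equivalent instance (G′,k′) of the same problem, with |V(G′)| and k′ bounded in terms of k.

The best previous kernels I know of are due to Dumas, Perez, Rocton and Todinca [1]. We improve all five of their bounds on the number of vertices.

| Problem | Previous [1] | New, k′ ≤ k | New, k′ polynomial in k |
|---|---|---|---|
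| Block Graph Editing, Deletion | O(k²) | **O(k)** | |
| Strictly Chordal Editing | O(k⁴) | **O(k²)** | |
| Strictly Chordal Deletion, Completion | O(k³) | **O(k²)** | **O(k log² k)** |

**Theorem 1.** Block Graph Editing and Block Graph Deletion have kernels with O(k) vertices and k′ ≤ k. Under the Exponential Time Hypothesis (ETH), neither has a kernel with o(k) vertices.

**Theorem 2.** Strictly Chordal Editing, Deletion and Completion have kernels with O(k²) vertices and k′ ≤ k.

**Theorem 3.** Strictly Chordal Deletion and Completion have kernels with O(k log² k) vertices and k′ polynomial in k.

**Conventions.** A *solution* for G is a graph H on V(G) in the target class, with H ⊆ G for deletion and H ⊇ G for completion. Its *edits* are the pairs in E(G)△E(H), and its *cost* is their number. The minimum cost is opt(G). We write d(v) for the number of edits at v, and call v *affected* if d(v) > 0. Neighbourhoods without a subscript refer to G.

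Both classes are hereditary, so deleting vertices never increases opt. We assume 2 ≤ k ≤ |V(G)|², since the other cases are solvable in polynomial time. To *reject* is to output a fixed no-instance.

## 2. A linear kernel for block graphs

We replace almost all large near-cliques by weighted links, rearrange the links so that their total weight is O(k), and turn them back into cliques.

A *block* of a block graph is a maximal clique with at least two vertices. The vertex–block incidence graph is a forest. The following operations preserve block graphs:

- *Detaching* x from a block K, that is, deleting the edges between x and K−x. This splits a component in two.
- Deleting all edges of a block K. This splits a component into |K| components.
- Making a clique out of vertices from distinct components.

A *linked instance* (G,L) consists of a graph G and a multigraph L on V(G). The edges of L, called *links*, have nonnegative integer weights. A solution consists of a solution H for G and a set of *kept* links that forms a forest when each component of H is contracted. Its cost is the cost of H plus the weight of the links not kept.

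Isolating a vertex x in H preserves feasibility and raises the cost by at most deg_G(x). In particular, vertices isolated in G may be assumed isolated in H.

### 2.1 Good sets

Let Q be a set of q ≥ 2 vertices, and let μ(Q) be the number of non-edges inside Q. Put

$$\nu(Q)=\mu(Q)+\sum_{x\notin Q}\max\{0,|N(x)\cap Q|-1\},\qquad \sigma(x,y)=|N[x]\cap N[y]|.$$

Let Γ_Q be the graph on V(G) whose edges are the pairs {x,y} ⊄ Q with σ(x,y)−1 > (q−1)/4. Call Q *good* if

- **(G1)** ν(Q) < (q−1)/8, and in the deletion problem also μ(Q) = 0;
- **(G2)** Q meets at least q−1 components of Γ_Q.

For x in a good set Q, let ω(x) = 2|N(x)∩Q|−(q−1). This is the net cost of detaching x from a clique on Q. By (G1), 3(q−1)/4 < ω(x) ≤ q−1.

If two vertices of Q share a component of Γ_Q, call them the *special pair*, and let v_Q be one of the two with smallest ω. Otherwise choose v_Q ∈ Q arbitrarily.

**Lemma 4.** The good sets can be listed in polynomial time. Two distinct good sets share at most one vertex.

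*Proof.* At most 2ν(Q) vertices of Q lie in a non-edge of Q or are adjacent to an outside vertex with at least two neighbours in Q. So at least two vertices x,y do neither, and Q = N[x]∩N[y]. It suffices to test all sets of this form.

Suppose distinct good sets Q,Q′ of sizes q ≤ q′ share i ≥ 2 vertices. Then i < q′. Counting pairs between Q′∖Q and Q∩Q′ gives

ν(Q)+μ(Q′) ≥ (q′−i)(i−1) ≥ q′−2 ≥ (q′−1)/4,

contradicting (G1). ∎

**Lemma 5.** Some optimal solution H has the following property for every good set Q: either Q is a block of H, or v_Q has no H-neighbour in Q and Q−v_Q is a block or a single vertex.

*Proof.* Take an optimal H with the fewest added edges. Fix a good set Q and put w = (q−1)/4, so that 2ν < w. Let H[Q] have r components and D non-adjacent pairs. Consider the following modification of H.

*Step 1.* Call a block K *mixed* if P = K∩Q has j ≥ 2 vertices and W = K∖Q is nonempty. For each mixed block, choose p ∈ P with the most G-neighbours in W, and delete the edges between P−p and W.

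Put ν_K = Σ_{x∈W} max{0,|N(x)∩P|−1}. At most (1−1/j)(|W|+ν_K) of the (j−1)|W| deleted pairs are edges of G. So the cost rises by at most

$$(1-1/j)\bigl(2\nu_K-(j-2)|W|\bigr).\tag{1}$$

The blocks through a vertex x meet only in x, so Σν_K ≤ ν−μ. Hence Step 1 costs at most 2(ν−μ).

*Step 2.* Every edge inside Q now lies in a block contained in Q. Delete all these edges. These blocks satisfy Σ(|K|−1) = q−r, so Q now meets at least q−r+1 components.

*Step 3.* Suppose two vertices of Q lie in one current component but in different components of Γ_Q. A shortest path between them has an edge xy outside Γ_Q. This edge is not inside Q, so σ(x,y)−1 ≤ w.

Let K be the block of xy. Detaching z from K has net cost 2|N[z]∩K|−|K|−1, whose average over z ∈ {x,y} is at most σ(x,y)−1. So we can separate the two vertices at cost at most w. Repeat while possible, say t times.

*Step 4.* By (G2), Q now meets q−ε components, where ε ∈ {0,1}. Make Q a clique if ε = 0, and make Q−v_Q a clique if ε = 1.

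We have t+ε ≤ r−1. The cost inside Q was at least D−μ and is now at most μ+ε(q−1). Optimality of H gives

$$D\le 2\nu+tw+\varepsilon(q-1)<(t+1)w+\varepsilon(q-1).\tag{2}$$

Each of the following cases contradicts (2).

- If r ≥ 3, then D ≥ Σ_{i=1}^{r−1}(q−i) ≥ q−1+2(r−2)w.
- If r = 1 and H[Q] is not complete, it has a cut vertex. Then q ≥ 3 and D ≥ q−2 ≥ w.
- If r = 2 and H[Q] is not a clique plus an isolated vertex, then q ≥ 4 and D ≥ 2q−4 ≥ q−1+w.

Thus H[Q] is a clique, or a clique plus an isolated vertex x.

A mixed block would therefore have j ≥ q−1. Then (1) is nonpositive: this is clear if ν = 0, and otherwise q ≥ 10 and 2ν < q−3. Step 1 would remove an added edge without raising the cost, contrary to the choice of H. So there is no mixed block. This settles r = 1.

Let r = 2. If ε = 0, the modification changes the cost by at most w−ω(x) < 0, which is impossible. So ε = 1 and t = 0, and the special pair is still connected after Step 2. The vertices of Q−x are then in distinct components, so x belongs to the special pair. By optimality, ω(x) = ω(v_Q).

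The modification therefore produces the required form at Q. It preserves the cost, the number of added edges, all other blocks, and all pairs not inside Q. By Lemma 4, we can treat the good sets one after another. ∎

Given a family 𝒬 of good sets, define (G′,L) as follows. For each Q ∈ 𝒬, delete all edges inside Q, add an isolated vertex z_Q, and link z_Q to every vertex of Q. The link to v_Q has weight ω(v_Q). The other links have weight |V(G)|²+1.

**Lemma 6.** opt(G) = opt(G′,L) + Σ_{Q∈𝒬} μ(Q).

*Proof.* In the solution from Lemma 5, replace each clique Q or Q−v_Q by the links from z_Q to its vertices. This is feasible because the vertex–block incidence graph is a forest. The cost inside Q was μ(Q) or μ(Q)+ω(v_Q), respectively. This proves "≥".

It follows that an optimal linked solution keeps all links of weight |V(G)|²+1. We may assume that each z_Q is isolated in its graph. Replace each kept star by a clique on its leaves. The forest condition ensures that the result is a block graph, and the cost rises by at most μ(Q) for each Q. ∎

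**Lemma 7.** If opt(G) ≤ k and 𝒬 contains all good sets, then G′ has at most 994k non-isolated vertices.

*Proof.* Let H be a solution of cost at most k, with vertex–block incidence forest T. A non-isolated vertex of G′ is affected or lies in a block of H that is not good. There are at most 2k affected vertices.

*Blocks failing (G1).* Fix a vertex x, and root the trees of T so that x is a root. If a block Q avoids x, none of its children is H-adjacent to x. So |N(x)∩Q|−1 is at most the number of deleted edges between x and children of Q. Also, μ(Q) counts the added edges in Q. Summing gives Σ_Q ν(Q) ≤ 2k. A block failing (G1) has q ≤ 16ν(Q), so these blocks have total size at most 32k.

*Blocks failing (G2).* Root each tree of T at a vertex of G. For a node τ, let load(τ) be the sum of d(v) over the vertices v that are descendants of τ at distance at most 4, including τ itself. The loads sum to at most 10k. For an integer s ≥ 1, call τ *s-marked* if load(τ) ≥ s/3.

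*Claim.* If distinct x,y are non-adjacent in H and σ(x,y) ≥ s+1, then y or its parent block K is s-marked.

The vertices x,y have at most one common H-neighbour. If x is unaffected, this gives d(y) ≥ s, and we are done. So let x be affected.

At most d(y) elements of N[x]∩N[y] lie outside N_H[y], and at most one is the parent of K. Every other element z is y, a grandchild of y, or a child of K. Either z is affected, or z is the unique common H-neighbour of x and y. In the second case x is a grandchild of z, so x contributes to load(y) or load(K). Hence

s+1 ≤ d(y)+1+load(y)+load(K),

where load(K) = 0 if y is a root. This proves the claim.

Let a block Q fail (G2), and let s be the largest power of two not exceeding ⌊(q−1)/4⌋+1. Then q < 8s, and every edge of Γ_Q has σ ≥ s+1.

Suppose Q is not s-marked. By the claim, an edge of Γ_Q can join two components of T−Q only if both contain an s-marked node. Since (G2) fails, at least three components adjacent to Q contain such nodes.

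So Q is s-marked or is a branching node of the minimal subforest connecting the s-marked nodes. If m_s nodes are s-marked, there are at most 2m_s such blocks. Summing over powers of two, the total size is at most

$$\sum_s16s\,m_s\le16\sum_\tau 6\,\mathrm{load}(\tau)\le960k.\qquad∎$$

### 2.2 Making the links light

**Lemma 8.** Given (G,L), one can compute in polynomial time an integer κ ≥ 0 and a forest of links L\* such that opt(G,L) = κ+opt(G,L\*), and each link uv of L\* has weight between 1 and min{deg u, deg v}.

*Proof.* Order the vertices by nonincreasing degree. Process the links by nonincreasing weight, as in Kruskal's algorithm, starting from the partition into singletons. The *leader* of a part is its first vertex.

- If a link lies inside a part, discard it and add its weight to κ.
- Otherwise merge its two parts. Replace it by a link of the same weight between their leaders, making the later leader a child of the earlier.

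We obtain a rooted forest L° in which degrees do not increase from ancestors to descendants.

For every t, the links of weight at least t in L and in L° define the same connected components. So they have the same graphic-matroid rank after the components of any solution H are contracted. The maximum weight of a feasible kept set is the sum of these ranks over t ≥ 1. Thus opt(G,L) = κ+opt(G,L°).

Now cap the weight of the link from each vertex v to its parent at deg v. Take an optimal solution for the capped weights that keeps as many links as possible. Suppose it drops a link e, from v to its parent, whose weight was lowered.

Adding e creates a unique cycle in the contracted multigraph. Starting at v, follow links of this cycle downwards in L° as far as possible. We reach a vertex x incident with exactly one link of the cycle. Isolating x in H destroys the cycle and costs at most deg x ≤ deg v. We can then keep e and save deg v, contrary to the choice of solution.

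So every lowered link is kept, and capping preserves the optimum. Finally, discard the links of weight zero. ∎

### 2.3 Proof of Theorem 1

Apply Lemma 6 to all good sets and then apply Lemma 8. Put k′ = k−Σμ(Q)−κ, and reject if k′ < 0. Isolated vertices of G′ now have no links, so delete them. By Lemma 7, we may reject unless n′ ≤ 994k vertices remain.

In a yes-instance the links have total weight at most n′+3k. Indeed, fix a solution of cost at most k′. Its dropped links weigh at most k. Root the contracted forest of kept links, and charge each kept link to its end x in the child component C. Its weight is at most deg_{G′}(x) ≤ |C|+d(x), and each component is charged at most once. Reject if this bound fails.

Replace each link uv of weight w by three cliques Q₁,Q₂,Q₃ of size w+1. Here Q_i contains x_{i−1}, x_i and w−1 private new vertices, where x₀ = u, x₃ = v, and x₁,x₂ are new. The resulting graph G″ has at most n′+3(n′+3k) = O(k) vertices.

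In G″ we have ν(Q_i) = 0, and the private vertices of Q_i are isolated in Γ_{Q_i}. So Q_i is good, and we may take v_{Q_i} = x_i. Apply Lemma 6 to all these cliques. Each triple becomes a u–v path of links with minimum weight w and isolated internal vertices, together with pendant links that can always be kept. This is equivalent to one link of weight w. Hence (G″,k′) is equivalent to (G,k).

For the lower bound, a block graph is either a clique or the union of two smaller block graphs sharing at most one vertex. Dynamic programming over vertex subsets therefore solves both problems in time 3ⁿn^{O(1)}. A kernel with o(k) vertices would give time 2^{o(k)}n^{O(1)}. Adding a universal vertex reduces Cluster Editing and Cluster Deletion to our problems without changing k [1, §2.1], and ETH excludes this running time for both [3]. ∎

## 3. Quadratic kernels for strictly chordal graphs

This section treats all three variants together. Rules 1–3 and the outline of the final count follow [1]. The gain comes from shortening chains to constant length also for editing, and from bounding a whole group of twin classes by O(k) vertices.

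### 3.1 Models

A *model* of H consists of a partition of V(H) into *bags* and a bipartite forest between the bags and additional *clique nodes*. Two vertices are adjacent exactly when their bags coincide or have a common neighbour. We identify a clique node with the union of its adjacent bags.

By the definition through block graphs, H is strictly chordal exactly when it has a model. Its *canonical model* uses the twin classes and the maximal cliques. There, a class of simplicial vertices is a leaf, and it may be split into several leaves.

A *port* is the empty set or a clique node of some model. Every bag is a port, since we may attach a new clique node to it. Models and ports restrict to induced subgraphs. To *hang* a new clique on a bag is to join the two through a new clique node.

A set Z *c-approximates* Q if |Z△Q| ≤ c, with Z ⊆ Q for deletion and Z ⊇ Q for completion. We use three facts.

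**(F1)** Some optimal solution is *uniform*: twins of G remain twins. This holds for every hereditary class closed under adding twins (Bessy, Paul and Perez [2]).

**(F2)** If a,a′ are not twins in a solution H, then N_H[a]∩N_H[a′] is a port, and in particular a clique. Indeed, in the canonical model it is a clique node if a,a′ are adjacent, and otherwise a bag or empty. It (d(a)+d(a′))-approximates N[a]∩N[a′].

**(F3)** Let X be a nonempty set of twins of an induced subgraph H[O]. Put X̂ = X if its vertices are simplicial in H[O]. Otherwise let X̂ be its twin class in H[O]; by (F2), this is a set of twins of H. In both cases, a vertex outside O that is H-adjacent to all of X is H-adjacent to all of X̂. For disjoint sets X_i, splitting leaves of the canonical model of H[O] makes every X̂_i a bag.

Suppose moreover that X is a set of twins of H, and that b ∉ O has N(b)∩O = X. A vertex outside O with the same G-neighbourhood in O *copies b* if we give it neighbourhood X̂ in O when b is H-adjacent to X, and no neighbour in O otherwise. By (F3), this repeats only edits made between b and O. It is therefore allowed in each variant.

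### 3.2 Branches and chains

A rule is *safe* if it preserves whether opt ≤ k. Each rule is used only when no earlier rule changes the graph.

**Rule 1.** Delete a component that is strictly chordal.

**Rule 2.** Delete a vertex from a twin class with more than k+1 vertices.

**Rule 3.** Let X be a twin class. Let C be the union of the components D of G−X such that N(D) = X and G[D∪X] has a model with X as a bag. Replace C by a clique of |N(X)∩C| vertices, complete to X and with no other neighbours.

Rule 1 is clearly safe, and Rule 2 is safe by (F1).

For Rule 3, take a uniform optimal solution of either graph, and let O = V(G)∖C. Among the neighbours of X outside O, choose b with the fewest edits to O. Install the other graph's part unchanged, letting its neighbours of X copy b. This glues its model at the bag X̂ or leaves it detached, and does not increase the cost.

To test the condition on D, add to G[D∪X] a new vertex with neighbourhood X and test for strict chordality.

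A *chain* consists of disjoint nonempty sets of twins X₀,X_ℓ and a component I of G−(X₀∪X_ℓ), subject to the following condition. Ignoring edges between X₀ and X_ℓ, the graph G[I∪X₀∪X_ℓ] has a tree model in which X₀ and X_ℓ are leaf bags. For completion, we also require X₀ and X_ℓ to lie in different components of G−I.

Write the path between the two leaves as X₀,Q₁,X₁,…,Q_ℓ,X_ℓ. Put

$$O=V(G)\setminus I,\quad A=Q_1\setminus X_0,\quad A'=Q_\ell\setminus X_\ell,\quad G_1=G[O\cup A\cup A'],$$

$$\lambda=\min\{|X_j|\,|Q_i\setminus X_j| : 2\le i\le\ell-1,\ j\in\{i-1,i\}\}.$$

Call a solution of G₁ *admissible* if each of X₀, X₁, A∖X₁, X_ℓ, X_{ℓ−1} and A′∖X_{ℓ−1} is a set of twins in it. An edit is *outer* if it lies inside O∪A or inside O∪A′.

Let α be the minimum number of outer edits of an admissible solution. Let β be the same minimum when X₁ and X_{ℓ−1} must lie in different components.

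**Lemma 9.** If ℓ ≥ 8, then opt(G) = min{α+λ, β} for editing and deletion, and opt(G) = β for completion.

*Proof. Upper bound.* Let H₁ be admissible. Take a model of H₁[O] with bags X̂₀ and X̂_ℓ, together with the chain's model without X₀ and X_ℓ.

Let A₁ consist of the vertices of A in the H₁-component of X₀. It is a union of bags. Split the node Q₁ into nodes A₁ and A∖A₁. If A₁ is nonempty, let its vertices copy the member with the fewest edits to O. This may join the node A₁ to X̂₀. Do the same at the other end. The number of edits is at most the number of outer edits of H₁.

The resulting incidence graph has at most one cycle. Such a cycle runs through the whole chain, and it exists only if X₁ and X_{ℓ−1} are connected in H₁. For editing and deletion, we can break it by removing one incidence at cost λ.

*Lower bound.* Let H be a uniform optimal solution of G[O∪Q₁∪…∪Q_ℓ]. Its cost is at most opt(G), and its restriction to V(G₁) is admissible. For completion, restricting H separately to each component of G₁ gives β ≤ opt(G).

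For the other variants, let e be the number of non-outer edits. If e ≥ λ, the cost is at least α+λ. So assume e < λ.

For 2 ≤ i ≤ ℓ−1, let e_i count the edits inside Q_i; none of them is outer. By concavity of s(|Q_i|−s), every cut of the clique Q_i separating X_{i−1} from X_i has at least λ edges. Hence the bags containing X_{i−1} and X_i are joined by a path π_i in the canonical model T of H.

For an edge of π_i between a bag Y and a clique node K, put Y_i = Y∩Q_i and R_i = (K∖Y)∩Q_i. The H-edges across the corresponding cut are exactly those between Y and K∖Y. Thus

$$|Y_i|\,|R_i|\ge\lambda-e_i.\tag{3}$$

If π_i is a single bag, (3) holds with Y_i = X_i and R_i = N_H(X_i)∩Q_i.

Suppose π_i and π_j share a node, where i ∈ {2,3} and j ∈ {ℓ−2,ℓ−1}. On each nontrivial path choose an edge at that node. Then Y_i is complete to R_j in H, and Y_j is complete to R_i. All these pairs are non-outer added edges. By symmetry assume |R_j| ≥ |R_i|. Then (3) gives e ≥ e_i+|Y_i||R_j| ≥ λ, a contradiction.

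So the subtrees π₂∪π₃ and π_{ℓ−2}∪π_{ℓ−1} are disjoint. The path in T between the bags containing X₁ and X_{ℓ−1} therefore has an edge YK on some π_i with 4 ≤ i ≤ ℓ−3.

Put Y₀ = Y∩V(G₁) and R₀ = (K∖Y)∩V(G₁). There is no G-edge between Q_i and V(G₁), so Y_i×R₀ and Y₀×R_i consist of non-outer added edges. By (3) and e < λ, we have |R₀| < |R_i|. Consequently

|Y₀||R₀| ≤ |Y₀||R_i| ≤ e.

Remove YK from T and restrict to V(G₁). This gives an admissible solution separating X₁ from X_{ℓ−1}, with at most e additional outer edits. Hence β ≤ opt(G). ∎

**Rule 4.** Take a chain with ℓ ≥ 9 whose ends are twin classes. Delete I∖(A∪A′). Join X₁ to X_{ℓ−1} through a path of five new cliques of sizes

k+1, 1, min{λ,k+1}, k+1, k+1,

with consecutive sets completely joined.

The new chain has ℓ = 8 and the same α and β, while λ becomes min{λ,k+1}. So the rule is safe by Lemma 9. Chains are found by trying all pairs of twin classes and all components I, testing for the model as in Rule 3.

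### 3.3 Petals, twigs and groups

Call a twin class P *pendant* if N(P) is a twin class. Then N(P) is not pendant. By Rule 3, no other pendant class has the same neighbourhood. Let G⁻ be G without its pendant classes.

- A *head* is a twin class A of G⁻. Its *root* is R = N_{G⁻}(A).
- A head is a union of twin classes A_i of G. Let P_i be the pendant class with neighbourhood A_i, or ∅ if there is none. The set A_i∪P_i is a *petal*.
- A *twig* is the union of the petals of one head.
- A *group* consists of all twigs with a given root.

The groups partition V(G). Roots are nonempty by Rule 1, and different twigs of a group are non-adjacent. For head vertices a,a′ of one group,

$$N[a]\cap N[a']=\begin{cases}R\cup A&\text{if they lie in different petals of the head }A,\\ R&\text{if they lie in different twigs.}\end{cases}\tag{4}$$

To *insert* a petal at a port Z, attach A_i as a new bag to that clique node and hang P_i on A_i. Inserting one missing petal costs |A_i|·|Z△((R∪A)∖A_i)|. Inserting all petals of a missing twig at Z costs |A|·|Z△R|.

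**Rule 5.** If a head has more than 4k+2 vertices, delete one of its petals.

**Rule 6.** If the heads of a group have more than 10k+4 vertices in total, delete one of its twigs.

To prove safety, take a solution of cost at most k after the deletion. For Rule 5, more than k+1 vertices of the head are unaffected, so two of them lie in different petals. For Rule 6, more than 4k+2 head vertices are unaffected, so two lie in different twigs. In each case the two vertices are not twins. By (F2) and (4), the deleted part can be inserted at no cost.

**Rule 7.** Suppose a twig has more than 36k vertices in pendant classes or, if no such twig exists, a group has more than 70k. Among its petals choose one maximising θ = |P_i|/|A_i|, and delete one vertex v from P_i.

**Lemma 10.** Rule 7 is safe.

*Proof.* Let H be a uniform optimal solution of G−v, of cost at most k. If P_i−v has an unaffected vertex, add v as its twin. So assume that all vertices of P_i−v are affected. By uniformity, no edit lies inside P_i−v, so at least |P_i|−1 edits touch it. Let C be the twig containing this petal, with head A and root R.

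(∗) It suffices to find a port of H that c′-approximates R∪A for some integer c′ < θ. Indeed, we can then remove petal i and insert it with v restored, at cost at most c′|A_i| ≤ |P_i|−1.

Among the petals considered by the rule, call petal j ≠ i *quiet* if P_j is nonempty and unaffected, and d(a) < θ/16 for a ∈ A_j. By uniformity and the choice of θ, every other petal j ≠ i satisfies

|P_j| ≤ 16 Σ_{x∈A_j∪P_j} d(x).

Also |P_i| ≤ k+1 ≤ 2k. So the non-quiet petals contain at most 34k pendant vertices.

There are therefore two quiet petals. In the twig case both lie in C, and in the group case we can choose them in different twigs. Take head vertices a,a′ from them, and put c = d(a)+d(a′) < θ/8. Their unaffected pendant classes show that they are not twins in H. In the twig case, (F2), (4) and (∗) finish the proof.

In the group case, we obtain a port Z₀ of H−C that c-approximates R. We could insert all of C−v there, so by optimality at most c|A| edits touch C−v. Some b ∈ A therefore has d(b) ≤ 2c.

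Let X consist of b and its H-twins in A. It is a union of sets A_j. If some b′ ∈ A∖X has d(b′) ≤ 6c, apply (F2) to b,b′ and use (∗) with c′ = 8c. So assume d(b′) > 6c for all b′ ∈ A∖X.

Put O = (V(G)∖C)∪X. Extend the clique X∪(Z₀∩N_H[b]) to a maximal clique K of H[O]. Since K ⊆ N_H[b], it approximates R∪X with error at most c+d(b) ≤ 3c. Starting from the model of H[O] in (F3), build a solution of G:

1. For each A_j ⊆ X with j ≠ i, restore P_j, letting its vertices copy one of its members.
2. Remove A_i if it is present.
3. Insert petal i, including v, and all petals with A_j ⊆ A∖X at the clique node K.

Step 1 costs no more than the old edits between these P_j and O. Step 3 costs at most

3c|A∖X|+3c|A_i| ≤ ½(6c|A∖X|+|P_i|−1).

At least this many old edits touch (A∖X)∪(P_i−v). None of them lies inside O or was used to pay for step 1. So the cost has not increased. ∎

### 3.4 Counting groups

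**Lemma 11.** Suppose no rule applies and opt(G) ≤ k. Then there are O(k) twin classes of G, called *core* classes, and a family ℬ of disjoint unions of core classes, such that:

1. All but O(k) heads have root B∩V(G⁻) for some B ∈ ℬ. In particular, there are O(k) groups.
2. For deletion, every head whose root is not a clique consists of core classes.

*Proof.* Let T be the canonical model of a uniform optimal solution H. Mark the at most 2k bags containing affected vertices. Every unmarked bag is a twin class of G. By Rule 1, every tree of T has a marked bag. Let S be the minimal subforest connecting the marked bags within each tree.

The forest S has O(k) marked nodes, leaves and branching nodes. Twenty consecutive unmarked nodes of degree two in S would contain a path X₀,Q₁,…,X₉. Together with everything hanging from its interior, this would be a chain to which Rule 4 applies. For completion, the additional condition holds because G ⊆ H. Thus |V(S)| = O(k).

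Let ℬ be the set of bags of S, and let the core classes be the twin classes of G inside them. The unaffected vertices of a bag are twins in G, so there are at most |V(S)|+2k core classes.

Orient the rest of T away from S. By Rule 3, everything below a bag outside S is a pendant class. Let Y be a class that is neither core nor pendant, and let K be its parent clique node. Then N_{G⁻}[Y] = K∩V(G⁻), and either K or its parent bag belongs to S. All such children Y of K lie in one head.

Only O(k) heads contain a core class or arise from a node K of S. Every other head equals (K∖B)∩V(G⁻), where B ∈ ℬ is the parent of K. Its root is B∩V(G⁻). This proves (1).

For deletion, every clique node K is a clique of G, which proves (2). ∎

*Proof of Theorem 2.* Rules 3 and 4 decrease the number of twin classes and increase the number of vertices by at most O(k). The other rules only delete vertices. Exhaustive application therefore takes polynomial time.

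Afterwards each group has at most 80k+4 vertices. By Lemma 11, a yes-instance has O(k²) vertices. Reject if this bound fails. ∎

## 4. Near-linear kernels for deletion and completion

Let G be reduced as in Section 3. We summarise it by a weighted graph on O(k) vertices, encode the resulting problem as a small formula, and reduce back.

### 4.1 Units and plans

We define a graph G\* with opt(G\*) = opt(G) and partition its vertices into *units* U = M_U∪P_U.

**Completion.** Put G\* = G. The units are the groups. The set M_U is the union of the heads, and P_U is the union of the pendant classes.

**Deletion.** Obtain G\* by deleting the pendant classes of every head whose root is a clique. Such a head is a set of simplicial twins in G\*.

In every optimal solution of G\*, a simplicial vertex of G\* remains simplicial. Otherwise, merging the clique nodes at its bag would restore edges of G\* and lower the cost. In a uniform optimal solution we may therefore split these heads into their bags A_i and hang the deleted classes back at no cost. Hence opt(G\*) = opt(G).

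Consider a group whose root R is a clique, and let t_R be the number of twin classes of G in R. Its t_R largest heads, or all its heads if there are fewer, are separate units. Any remaining heads together form one *merged* unit. Every other twin class of G that survives in G\* is a unit. Here M_U = U and P_U = ∅.

In both variants, Lemma 11 shows that a yes-instance has O(k) units. For deletion, note that Σt_R = O(k) over the roots arising from ℬ. Reject if there are too many units.

Any two sets M_U are completely joined or non-adjacent. Let Ḡ be the resulting graph on the units. Put m_U = |M_U| and p_U = |P_U|. Let f_U count the non-edges inside M_U, and let g_U count those between M_U and P_U. For a set of units, m(·) denotes the sum of the m_U.

A *plan* consists of a model of a graph H̄ on the units and a state *loose*, *flat* or *tight* for each unit, subject to these conditions:

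- A loose or flat unit forms a singleton leaf bag.
- The clique node of a loose unit has at most one other bag, and that bag contains only tight units.
- For completion, H̄ ⊇ Ḡ. For deletion, H̄ ⊆ Ḡ and every unit with f_U > 0 is loose.

Its cost is

$$\sum_{UU'\in E(\bar G)\triangle E(\bar H)}m_Um_{U'}+\sum_{U\text{ not loose}}f_U+\sum_{U\text{ tight}}\Bigl(g_U+p_U\bigl(m(\mathrm{bag}(U))-m_U\bigr)\Bigr).\tag{5}$$

**Lemma 12.** The minimum cost of a plan is opt(G\*).

*Proof.* A plan expands to a solution of the same cost. For a tight unit, put M_U into its bag and hang each of its pendant classes on that bag. For a flat unit, insert all its petals at its clique node. For a loose unit, insert each twig at a separate copy of that node. For deletion, each component of G\*[U] plays the role of a twig with one petal.

We now derive a plan from an optimal solution H.

*Completion.* Fix a group U with root R, and put O = V(G)∖U. In each case below we describe a completion contained in H. By optimality it equals H.

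(a) *R is a set of twins of H[O].* By (F3), M_U is complete to R̂ in H. Start from H[O] and insert each twig at a separate clique node attached to R̂.

(b) *R is a clique containing two non-twins of H[O].* By (F2), their common closed neighbourhood in H is a clique. It contains M_U and a maximal clique K ⊇ R of H[O]. Start from H[O] and insert all petals at K.

(c) *R is not a clique of H.* By (F2), M_U is a set of twins of H. Start from H−P_U and hang each pendant class of U on the twin class containing M_U. By (F3), this uses only edges of H.

Thus all pendant vertices are simplicial in H. In H⁻ = H[V(G⁻)], the sets M_U are pairwise completely joined or non-adjacent. Their vertices are simplicial in cases (a) and (b), and non-simplicial in case (c). By (F2), the non-simplicial twin classes of H⁻ are twin classes of H.

Take the canonical model of H⁻, split its simplicial classes into singletons, and keep one vertex from each M_U. Declare U tight in case (c), loose in case (a) if it has at least two twigs, and flat otherwise.

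For a loose unit, R̂ is the common neighbourhood of two non-adjacent head vertices. It is therefore a non-simplicial bag, and consists of tight units. So we have a plan, and (5) counts exactly the edits of H.

*Deletion.* Take H uniform. Call a group *large* if it has a merged unit. Its heads are simplicial in G\*, and its root contains no simplicial vertex of G\*. So the heads of all large groups are pairwise non-adjacent. In the canonical model of H, split off each of them as a leaf bag.

Fix a large group with root R. Call the position of a head *simple* if its clique node has at most one other bag. The neighbourhoods at non-simple positions are distinct maximal cliques of H[R], because two bags lie in at most one clique node. The chordal graph H[R] has at most t_R twin classes, and hence at most t_R maximal cliques. So at most t_R positions are non-simple.

The edits at these heads number Σ_A |A|(|R|−|N_H(A)|). Permute the heads among the positions so that larger heads have larger neighbourhoods. This does not increase the cost.

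One of the first t_R+1 positions is simple. Move each head beyond the first t_R to a fresh copy of that position's clique node. Again the cost does not increase. These changes do not affect the positions of other large groups.

After treating all large groups, keep one vertex from each unit. Declare merged units loose and all others tight. This is a plan of cost at most opt(G\*). ∎

### 4.2 A small formula

The next proof uses two known devices: traversing a minimum spanning tree in Hamming distance [4], and checking memory accesses by sorting [5].

**Lemma 13.** In polynomial time one can reject correctly, or construct a 3-CNF formula of size O(k log² k) that is satisfiable exactly when some plan has cost at most k.

*Proof.* Let Ḡ have n = O(k) vertices.

*Encoding Ḡ.* The graph Ḡ is isomorphic to an induced subgraph of G. In a yes-instance it is therefore within k edits of a strictly chordal graph J. Root each tree of the canonical model of J at a clique node. Measure the distance between vertex sets by the size of their symmetric difference. Connect

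- ∅ to every bag;
- every clique node to its parent bag, or to ∅ if it is a root;
- N_J[Y] to the parent clique node of Y, for every bag Y;
- N_Ḡ[u] to N_J[u], for every vertex u.

Each of the first three families has total length at most n, and the last has total length at most 2k.

Doubling and shortcutting shows that a minimum spanning tree on ∅ and the sets N_Ḡ[u] has length at most 2(3n+2k). Compute one, and reject if it is longer. A preorder traversal gives a sequence of O(k) insertions and deletions that starts from ∅ and visits every N_Ḡ[u].

*Verifying a plan.* After redundant clique nodes are removed, a plan has O(k) nodes. Root each tree at a clique node, and describe the forest by parent pointers to smaller indices. Its structural conditions and the last two sums of (5) can be checked and computed with O(k) operations on O(log k)-bit words.

Let u lie in a bag Y with parent K. Then N_H̄[u] is the disjoint union of the child bags of K, the parent bag of K if any, and the grandchild bags of Y. For a changing set D of units, maintain the weight of D

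- in each bag;
- in the children of each clique node;
- in the grandchildren of each bag.

An insertion, a deletion, or a query for m(D∩N_H̄[u]) takes O(1) operations. Using first D = V(Ḡ) and then the sequence above, we obtain for all u

x_u = m(N_H̄[u]), y_u = m(N_Ḡ[u]), z_u = m(N_H̄[u]∩N_Ḡ[u]).

We have H̄ ⊆ Ḡ exactly when z_u = x_u for all u, and H̄ ⊇ Ḡ exactly when z_u = y_u for all u. The first sum of (5) is ½Σ_u m_u(x_u+y_u−2z_u). So the whole verification takes O(k) word operations.

*The formula.* Simulate each operation by O(log² k) gates, guessing the plan and the values read from memory. To check these values, sort the O(k) access records by address and time and compare consecutive records. A sorting network with O(k log k) comparators [6] does this with O(k log² k) gates. The standard conversion of a circuit to 3-CNF has linear size. ∎

### 4.3 Proof of Theorem 3

It remains to reduce 3-SAT formulas of size s to each of the two problems on O(s) vertices.

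We use one observation. A graph with a universal vertex w is strictly chordal exactly when its non-universal vertices induce a disjoint union of cliques. Sufficiency follows by hanging these cliques on the bag of universal vertices. For necessity, apply (F2) to w and the middle vertex of an induced three-vertex path.

*Deletion.* Komusiewicz and Uhlmann [3] reduce 3-SAT to Cluster Deletion instances (J,h) with O(s) vertices and h = O(s). Add an isolated vertex to J, and then a clique W of h+1 universal vertices.

A uniform solution of cost at most h leaves W unaffected, and no vertex of J is universal in it. By the observation, such a solution exists exactly when h deletions suffice to turn J into a disjoint union of cliques.

*Completion.* The standard reduction [7] gives an Independent Set instance with O(s) vertices and edges. Subdividing every edge twice raises the independence number by the number of edges and provides a proper 3-colouring. So we obtain a 3-coloured graph J on n = O(s) vertices, and must decide whether its independence number a is at least a given h.

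Take three copies of J with cyclically shifted colours, and add 5n isolated vertices of each colour. The resulting graph J′ has three colour classes of size 6n. Its independence number is 3(5n+a), attained by a set with 5n+a vertices of each colour. Make each colour class a clique and add a universal vertex.

In a strictly chordal completion, the remaining non-edges are the pairs between different cliques of non-universal vertices. Each colour class meets at most one of these cliques.

- With at most two cliques, there are at most 6n·12n = 72n² non-edges.
- With three cliques, their union is independent in J′, so there are at most 3(5n+a)² non-edges.

The second bound exceeds the first. It is attained by making universal all vertices outside a balanced maximum independent set of J′.

Thus a ≥ h exactly when some completion leaves at least 3(5n+h)² non-edges. Set the budget to the current number of non-edges minus this quantity, and reject if it is negative.

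Taking s = O(k log² k) proves Theorem 3. The output parameter is O(k log² k) for deletion and O(k² log⁴ k) for completion. ∎

Lemma 12 uses that all edits go in one direction. Whether Strictly Chordal Editing has a subquadratic vertex kernel remains open.

## References

1. M. Dumas, A. Perez, M. Rocton, I. Todinca. Polynomial kernels for edge modification problems towards block and strictly chordal graphs. *Discrete Mathematics & Theoretical Computer Science* 27:2 (2025), article 5. arXiv:2201.13140.
2. S. Bessy, C. Paul, A. Perez. Polynomial kernels for 3-leaf power graph modification problems. *Discrete Applied Mathematics* 158 (2010).
3. C. Komusiewicz, J. Uhlmann. Cluster editing with locally bounded modifications. *Discrete Applied Mathematics* 160 (2012).
4. A. Björklund, A. Lingas. Fast Boolean matrix multiplication for highly clustered data. WADS 2001.
5. Y. Gurevich, S. Shelah. Nearly linear time. Logic at Botik, 1989.
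6. M. Ajtai, J. Komlós, E. Szemerédi. An O(n log n) sorting network. STOC 1983.
7. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
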